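# Bipolarons without an exponential mass penalty in compound atom-ion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermion pairs bound by phonons that couple to the density are expected to become exponentially heavy as their binding grows. We show that an ion crystal can avoid this. We first prove an explicit upper bound on the singlet bipolaron mass in extended Hubbard-Holstein chains, valid for arbitrary hopping, coupling profile and gapped phonon dispersion. We then consider atoms that exert a fixed net force on a Coulomb chain with characteristic frequency $\bar\omega$. As the pinning of the chain is weakened, the binding energy $\Delta$ diverges, the pair size stays bounded, and the mass obeys the asymptotically exact law $m_b\simeq\Delta/[\bar\omega^2\ln(\Delta/\bar\omega)]$. This holds for any hopping and any finite Hubbard repulsion. In a second limit, without direct interaction, arbitrarily deep bound states have a mass arbitrarily close to that of two bare atoms.

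## I. Introduction

A quantum simulator of electron-phonon physics needs a lattice that can move. Crystals of ions or Rydberg atoms provide one, and several proposals use them to study polarons [1–5]. Such crystals also have phonon spectra that are hard to find in solids, so they may host quasiparticles with unusual properties.

A long-standing obstacle to bipolaronic superconductivity is the mass of the pair. When phonons couple to the density, the standard result is that the mass grows exponentially with the binding energy [6–8]. Long-range forces and suitable lattice geometries reduce the exponent [9–11], and phonon dispersion can also lower the mass [12]. Light and strongly bound pairs have been found with other mechanisms, namely phonon-modulated hopping [8,13] and nonlinear coupling [14]. These results rest on expansions or numerical calculations. For a single polaron in the continuum there are also rigorous estimates [15–17]. In particular, for a class of regular couplings the added mass is at most the classical Pekar mass [17]. Such a bound cannot hold on a lattice, where tunneling is suppressed exponentially.

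Jachymski and Negretti [1] showed that fermions in an ion chain realize an extended Hubbard-Holstein model. Working to second order in the hopping, with dispersionless phonons and a three-site coupling, they found that the bipolaron is lighter than in the Holstein model. Its mass nevertheless remains exponential in the polaron energy.

In this paper we bound the bipolaron mass without any expansion and with the collective phonons retained. To our knowledge, Eq. (12) below is the first such upper bound for a lattice bipolaron. It extends the mass reduction of Ref. [1] to all values of the hopping. Together with a matching lower bound, it shows that in a weakly pinned Coulomb chain the exponential law is replaced by a sublinear one, Eq. (15).

## II. System and effective Hamiltonian

We consider two fermionic atoms of opposite spin and a ring of $L$ ions of mass $M$. We set $\hbar$ and the ion spacing $d$ to one. With $x_1,x_2$ the atomic sites, the Hamiltonian is

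$$
H(\varphi)=-J\sum_{a=1,2}\left(e^{i\varphi}T_a+e^{-i\varphi}T_a^\dagger\right)+V(r)+\sum_k\omega_kb_k^\dagger b_k-\sum_{a,l}f(l-x_a)\,u_l .\tag{1}
$$

Here $J>0$, the operator $T_a$ moves atom $a$ by one site, and $r=x_1-x_2$ with $|r|\le L/2$. The displacement of ion $l$ is $u_l=\sum_k(2ML\omega_k)^{-1/2}(b_ke^{ikl}+\mathrm{h.c.})$. The direct interaction $V$ is even, bounded and vanishes at large distance. We write $v=\max V-\min V$, so that $v=|U|$ for a Hubbard term. At $\varphi=0$, Eq. (1) is the translation-invariant form of the model of Ref. [1], with nearest-neighbor hopping.

Our general bound allows any dispersion $\omega_k=\omega_{-k}>0$. For the axial modes of a Coulomb chain [18],

$$
\omega_k^2=\nu^2+4\bar\omega^2\sum_{n\ge1}\frac{1-\cos kn}{n^3},\qquad \bar\omega^2=\frac{e^2}{4\pi\varepsilon_0Md^3},\tag{2}
$$

where $\nu>0$ is the frequency of an external pinning potential. At small $k$ the second term behaves as $2\bar\omega^2k^2\ln(1/|k|)$.

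At finite $L$ the spectrum is discrete. By the Perron-Frobenius theorem, $H(0)$ has a unique ground state $\psi(x,u)>0$. It is symmetric in $x_1,x_2$ and thus describes a spin singlet. Let $E(\varphi)$ be the lowest eigenvalue and $E_1$ the ground-state energy with one atom. The phase $\varphi$ shifts the momentum of the pair by $2\varphi$, so the binding energy and the mass [19] are

$$
\Delta=2E_1-E(0),\qquad m_b^{-1}=\tfrac14E''(0).\tag{3}
$$

Two free atoms have $m_b=1/J$. Statements about the infinite chain hold for both the upper and the lower limit as $L\to\infty$, taken before any other limit.

## III. Atom-phonon coupling

The real, absolutely summable function $f(l)$ is the force that an atom exerts on the ion $l$ sites away. We write $f_k=\sum_lf(l)e^{-ikl}$, $s_k=2\sin(k/2)$ and $\int_k=L^{-1}\sum_k$. The static effects of the coupling are described by

$$
E_p=\int_k\frac{|f_k|^2}{2M\omega_k^2},\qquad R(r)=\int_k\frac{|f_k|^2(1-\cos kr)}{M\omega_k^2},\tag{4}
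$$

which are the polaron shift and the induced potential measured from its minimum. The dynamical effects are described by

$$
Q(t)=\int_k\frac{s_k^2|f_k|^2}{2M\omega_k^3}e^{-\omega_k|t|},\qquad m_d=4\int_{-\infty}^\infty Q(t)\,dt=4\int_k\frac{s_k^2|f_k|^2}{M\omega_k^4}.\tag{5}
$$

The usual band-narrowing factor is $e^{-Q(0)/2}$. The quantity $m_d$ is the inertia of the lattice distortion carried by a tight pair, a lattice version of the Pekar mass.

The net force $F=\sum_lf(l)$ plays a central role. In Ref. [1] the ions themselves hold the atoms, so $F=0$. A nonzero $F$ arises when the atoms are held by an optical lattice of period $d$ whose sites lie away from the symmetry points of the chain. The light field then takes up the reaction force.

For fixed $f$ with $F\ne0$, Appendix A shows that as $\nu\to0$

$$
E_p\simeq\frac{F^2}{4M\nu c},\qquad m_d\simeq\frac{F^2}{M\nu c^3},\qquad c=\bar\omega\sqrt{2\ln(\bar\omega/\nu)},\tag{6}
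$$

where $\simeq$ means that the ratio tends to one.

In contrast, $Q(t)$ is bounded by its value $Q_0(t)$ at $\nu=0$, and $Q_0(0)$ is *finite*. Its infrared part is $\int dk/[k\ln^{3/2}(1/k)]$, which converges because of the Coulomb logarithm. With short-range springs it would diverge. The $n=1$ term of Eq. (2) also gives

$$
s_k^2/\omega_k^2\le 1/(2\bar\omega^2),\tag{7}
$$

so $R(1)$ is bounded uniformly in $\nu$ as well.

## IV. Lang-Firsov transformation

An atom at $x$ displaces ion $l$ by $w(l-x)$, where $w_k=f_k/(M\omega_k^2)$. Following Refs. [1,20], we introduce phonon operators $\beta_k$ centered on the distortion $w(l-x_1)+w(l-x_2)$. Then

$$
H(0)=-J\sum_a(T_a+T_a^\dagger)+V(r)+R(r)-4E_p+H_d,\qquad H_d=\sum_k\omega_k\beta_k^\dagger\beta_k .\tag{8}
$$

The hopping term has norm $4J$, and $R$ and $H_d$ are nonnegative. Placing both atoms on one site in the displaced vacuum gives $E(0)\le V(0)-4E_p$. In the same way, $-E_p-2J\le E_1\le-E_p$. It follows that

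$$
|\Delta-2E_p|\le4J+\max|V|,\qquad \langle H_d\rangle\le4J+v .\tag{9}
$$

The induced potential also controls the size of the pair. With $\Lambda=v+4J\cosh1$, Appendix A shows that

$$
R(r)\ge2\Lambda\ \text{ for all }|r|\ge\rho\quad\Longrightarrow\quad\langle e^{2|r|}\rangle\le2e^{2\rho}.\tag{10}
$$

It also shows that for $F\neq0$ a single $\rho$ works for all sufficiently small $\nu$.

For comparison, the second-order calculation of Refs. [7,10] for an on-site pair reads in our notation

$$
m_b^{-1}\approx4J^2\int_0^\infty dt\;e^{-[R(1)+V(1)-V(0)]t-Q(0)-Q(t)}.\tag{11}
$$

This predicts a finite mass as $\nu\to0$. We will find that the true mass diverges for $F\ne0$, so the expansion is unreliable when the phonons are soft.

## V. Polaron properties

Our first result holds for every $L$, $J$, $V$, $f$ and $\omega_k$. For any $\tau>0$,

$$
\boxed{\;m_b\le e^{B}\left(\frac1J+\frac1{4J^2\tau}\right)+4\tau\sinh B+\int_{-\infty}^\infty\sinh[4Q(t)]\,dt\;}\tag{12}
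$$

where $B=4Q(0)+2\tau\Gamma$ and $\Gamma=R(1)+v$. The proof is in Appendix B.

The parameter $\tau$ is the delay allowed between the hops of the two atoms, and $\tau=1/(2\Gamma)$ is a natural choice. For free atoms the bound becomes exact as $\tau\to\infty$. The polaron shift $E_p$ does not appear. Only the cost of a single step enters the exponent, and the inertia of the distortion enters additively.

Consider first the model of Appendix C of Ref. [1]. It has phonons of frequency $\omega_0$, a Hubbard term $U$, and couplings $\omega_0g$ to the local oscillator and $\kappa\omega_0g$ to its two neighbors. Then $Q(t)=2\tilde g^2e^{-\omega_0|t|}$ and $\Gamma=2\omega_0\tilde g^2+|U|$, with $\tilde g^2=g^2(1-2\kappa+2\kappa^2)$. For $0\le\kappa\le1/3$ and $L\ge6$, the same proof gives the stronger bound

$$
m_b\le e^{4\tilde g^2+1}\left[\frac1J+\frac{\Gamma}{4J^2}+\frac2\Gamma+\frac{\ln(1+8\tilde g^2)}{\omega_0}\right]+\frac3{\omega_0}\tag{13}
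$$

for all $J$ and $U$. The exponent $4\tilde g^2$ coincides with that of Eq. (11) at $U=0$. The exponent quoted in Ref. [1] is smaller by $2\kappa^2g^2$, which is the contribution of the two outer oscillators to the virtual-phonon sum.

We now turn to the Coulomb chain and keep $J$, $V$, $f$ and $\bar\omega$ fixed. Since $\sinh y/y$ increases with $y$, the integral in Eq. (12) is at most $m_d\sinh[4Q_0(0)]/[4Q_0(0)]$. Equation (7) gives $m_d\le4E_p/\bar\omega^2$. With Eq. (9) we obtain

$$
m_b\le C_1+C_2\Delta\qquad\text{for all }\nu>0,\tag{14}
$$

where the constants do not depend on $\nu$. If $f_k=O(k)$, as in Ref. [1], then $E_p$ stays bounded. The mass then remains finite in the gapless limit at every coupling strength, but the binding energy is bounded too.

A net force removes this limitation, which is our second result. **For any $J>0$, any $V$ and any $f$ with $F\neq0$, the pair size stays bounded as $\nu\to0$, while**

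$$
\boxed{\;\Delta\simeq\frac{F^2}{2M\nu c}\to\infty,\qquad m_b\simeq\frac{2\Delta}{c^2}\simeq\frac{\Delta}{\bar\omega^2\ln(\Delta/\bar\omega)}\;}\tag{15}
$$

The statements about the size and about $\Delta$ follow from Eqs. (6), (9) and (10). For the mass, split the integral in Eq. (12) at $|t|=t_0$:

$$
\int\sinh[4Q(t)]\,dt\le2t_0\sinh[4Q_0(0)]+m_d\,\frac{\sinh[4Q_0(t_0)]}{4Q_0(t_0)} .
$$

At fixed $\tau$ the other terms of Eq. (12) stay bounded, whereas $m_d\to\infty$. Moreover, $Q_0(t_0)\to0$ as $t_0\to\infty$ by dominated convergence. Hence $\limsup m_b/m_d\le1$. Appendix C proves $\liminf m_b/m_d\ge1$, and Eq. (6) completes the derivation.

The mechanism is simple. The growth of $\Delta$ comes from modes with wavelengths of order $c/\nu$, which make the induced well wider and deeper. A single hop hardly disturbs these modes, so they leave the tunneling amplitude finite. They contribute only their inertia, which is reduced by the diverging sound velocity $c$.

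Equation (12) gives two further limits in which the mass does not grow at all.

*Weak force.* Let $V=0$ and $F\ne0$. Replace $f$ by $\epsilon f$, and send $\epsilon$ and $\nu$ to zero with $E_p$ fixed at any desired value. Then $Q(0)$ and $R(1)$ are $O(\epsilon^2)$, and $m_d\simeq4E_p/c^2\to0$. Taking $\tau=\epsilon^{-1/2}/J$ gives $\limsup m_b\le1/J$. Since $m_b\ge1/J$ always holds (Appendix C), the mass tends to that of two bare atoms, while $\Delta\ge2E_p-4J$ is as large as we wish. The pair size is not bounded by our estimates in this limit.

*Wide force.* Keep $\nu$, $J$ and $V$ fixed, and let $\nabla f(l)=f(l+1)-f(l)$. By Parseval's identity,

$$
R(1)\le\frac{\|\nabla f\|^2}{2M\nu^2},\qquad Q(t)\le\frac{\|\nabla f\|^2e^{-\nu|t|}}{2M\nu^3},\qquad E_p\ge\frac{\|f\|^2}{2M\omega_{\max}^2}.
$$

Take $f(l)=F_0\,\ell^{-1/2}\max(\ell-|l|,0)$ with even $\ell$. Then $\|\nabla f\|^2=2F_0^2$ and $\|f\|^2\ge2F_0^2\ell^2/3$. The sites $0\le l\le\ell/2$ give

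$$
2M\omega_{\max}^2R(r)\ge\sum_l[f(l+r)-f(l)]^2\ge\tfrac12F_0^2\min(r^2,\ell^2/4).
$$

As $\ell\to\infty$, the binding energy therefore grows as $\ell^2$ while both mass and size stay bounded. This is a nonperturbative form of the long-range mechanism of Refs. [9,10].

## VI. Conclusions

We have bounded the bipolaron mass in extended Hubbard-Holstein chains for arbitrary parameters and found its exact asymptotics in a weakly pinned ion crystal. A linear coupling to the density does not by itself impose an exponential relation between mass and binding energy. For a fixed short-range force on a Coulomb chain, the relation is sublinear.

These results concern the harmonic, single-band model (1) at zero temperature, and we have not established experimental parameters. Reaching Eq. (15) requires a chain much longer than $c/\nu$ sites. The displacement near the pair, about $2\Delta/F$, must also remain small on the scale over which the atom-ion force varies. This limits $\Delta$ in practice and favors strong interactions, such as those produced by Rydberg dressing.

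We make no claim about finite density, where the same long-range attraction acts between pairs and may cause clustering. Extending the bound to that case, and to triplet pairs, would be a natural next step.

## Appendix A: Infrared behavior and localization

### 1. Infrared integrals

Write $\omega_k^2=\nu^2+\varepsilon_k^2$. Modes with $|k|>\sqrt{\nu/\bar\omega}$ contribute $O(\nu^{-1/2})$ to $E_p$ and $m_d$ by Eq. (7), which is negligible.

For the remaining modes substitute $k=\nu y/c$. At fixed $y$ we have $\omega_k^2/\nu^2\to1+y^2$ and $f_k\to F$. For small $\nu$ we also have $\varepsilon_k^2\ge c^2k^2/4$ throughout this range. Dominated convergence, together with

$$
\int\frac{dy}{1+y^2}=\pi,\qquad\int\frac{y^2\,dy}{(1+y^2)^2}=\frac\pi2,
$$

gives Eq. (6).

### 2. Size of the pair

Let $G=e^{|r|}$, and let $x+e_a$ denote the configuration with atom $a$ moved by one site. The eigenvalue equation gives

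$$
\langle G\psi|H-E|G\psi\rangle=J\sum_{a,x}\int du\,\psi(x)\psi(x+e_a)\,[G(x+e_a)-G(x)]^2\le4J(\cosh1-1)\langle G^2\rangle .
$$

The inequality uses $[G(x+e_a)-G(x)]^2\le2(\cosh1-1)G(x)G(x+e_a)$ and Cauchy-Schwarz. By Eq. (8), $H-E\ge R-4J-v$. Therefore $\langle G^2(R-\Lambda)\rangle\le0$.

Under the hypothesis of Eq. (10), the part of $\langle G^2\rangle$ from $|r|\ge\rho$ is then at most the part from $|r|<\rho$. The latter is at most $e^{2\rho}$, which proves Eq. (10). This is Agmon's argument [21].

To verify the hypothesis for $F\ne0$, take $\rho$ large and keep only the modes $0<k\le4\pi/\rho$ in $R(r)$. There are $\lfloor2L/\rho\rfloor$ of them. For $\rho\le|r|\le L/2$, the sum of $\cos kr$ over these modes is at most $1/|\sin(\pi r/L)|\le L/(2\rho)$. They thus contribute at least $1/\rho$ to $\int_k(1-\cos kr)$.

In this range $|f_k|^2\ge F^2/2$. For $\nu\le\bar\omega/\rho$ we also have $\omega_k^2\le C\bar\omega^2\rho^{-2}\ln\rho$ with a numerical constant $C$. Hence

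$$
R(r)\ge\frac{F^2\rho}{2CM\bar\omega^2\ln\rho}\qquad(|r|\ge\rho),
$$

which exceeds $2\Lambda$ for a sufficiently large $\rho$ independent of $\nu$.

## Appendix B: Upper bound on the mass

The mass is an inverse diffusion constant in imaginary time [15,22]. We bound the diffusion from below by a Cramér-Rao argument, using a test function that translates the pair by one site.

### 1. Path representation

Let $\Omega$ be the uniform atomic state times the phonon vacuum. Integrating out the phonons [22] gives

$$
\langle\Omega|e^{-TH(\varphi)}|\Omega\rangle=e^{4JT}\,\mathbb E\,e^{A[x]+i\varphi X}.
$$

Under $\mathbb E$ the starting sites are uniform, and the hops of each atom in each direction form independent Poisson processes of rate $J$. The variable $X$ counts right hops minus left hops of both atoms. The action is

$$
A[x]=-\int_0^TV(r(t))\,dt+\sum_{a,b}\iint_{0<s<t<T}K\big(x_a(t)-x_b(s),\,t-s\big)\,ds\,dt,
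$$

$$
K(n,t)=\int_k\frac{|f_k|^2}{2M\omega_k}\cos(kn)\,e^{-\omega_kt}.
$$

Put $Z=\mathbb E\,e^A$ and $\langle\cdot\rangle_T=Z^{-1}\mathbb E(e^A\,\cdot)$. The eigenvalue $E(0)$ is simple and isolated, and $\langle\Omega|\psi\rangle>0$. Analytic perturbation theory then gives

$$
m_b^{-1}=\lim_{T\to\infty}\frac{\langle X^2\rangle_T}{4T}.\tag{B1}
$$

Suppose that at most two prescribed hops are added to the path, at times whose distance from $0$ and $T$ diverges with $T$. Call the resulting path $x'$. Then, uniformly in those times,

$$
Z^{-1}\mathbb E\,e^{A[x']}\le1+o(1).\tag{B2}
$$

Indeed, each added hop inserts a unitary $T_a^{\pm1}$ between factors $e^{-t(H-E)}$ of norm one. The two outer factors acting on $\Omega$ have norms tending to $\langle\Omega|\psi\rangle$. The denominator tends to $\langle\Omega|\psi\rangle^2$.

### 2. Second differences of the action

Define a *move* $y=(\sigma,t_1,t_2)$, with $\sigma=\pm1$ and $|t_1-t_2|\le\tau$. It adds to atom $a$ a hop of direction $\sigma$ at time $t_a$, so that $y_a(t)=\sigma\mathbf 1(t\ge t_a)$. For two moves $y$ and $z=(\sigma',t_1',t_2')$, let

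$$
D=A[x+y+z]-A[x+y]-A[x+z]+A[x].
$$

We claim that for every path

$$
|D|\le B,\qquad\text{and}\qquad|D|\le4Q(|t_1-t_1'|-2\tau)\ \text{ if }|t_1-t_1'|>2\tau.\tag{B3}
$$

The two moves shift the spatial argument of $K$ by $\eta=y_a(t)-y_b(s)$ and $\zeta=z_a(t)-z_b(s)$, both in $\{0,\pm1\}$. Since $|(e^{ik\eta}-1)(e^{ik\zeta}-1)|=s_k^2|\eta\zeta|$, the second difference of $K$ is at most $|\eta\zeta|\,Q''(t-s)$.

First use $|\zeta|\le1$. Each term with $a=b$ integrates to at most $Q(0)$. The two terms with $a\ne b$ combine into an integral over the whole $(s,t)$ plane. With $\delta=|t_1-t_2|$, each mode contributes to it through

$$
\iint e^{-\omega|t-s|}\,\big|\mathbf 1(t\ge t_1)-\mathbf 1(s\ge t_2)\big|\,ds\,dt=\frac{2\delta}\omega+\frac{2e^{-\omega\delta}}{\omega^2}.
$$

Summing over the modes gives

$$
\sum_{a,b}\iint_{s<t}|\eta|\,Q''(t-s)\,ds\,dt=2Q(0)+2Q(\delta)+2\delta R(1)\le4Q(0)+2\tau R(1).\tag{B4}
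$$

The move $y$ changes $r$ only between $t_1$ and $t_2$, so $V$ contributes at most $2\tau v$. This proves the first claim.

For the second claim, suppose $t_1'>t_1+2\tau$. Both hops of $y$ then precede both hops of $z$, and $V$ does not contribute. For $s<t$, the product $\eta\zeta$ is nonzero only if $s<t_b$ and $t\ge t_a'$. Thus $|D|\le\sum_{a,b}Q(t_a'-t_b)$, which proves the claim because $Q$ decreases.

### 3. Variance inequality

Let $I$ be the set of pairs $(t_1,t_2)$ with $\sqrt T\le t_1\le T-\sqrt T$ and $|t_1-t_2|\le\tau$. Its area satisfies $|I|/T\to2\tau$. Define

$$
Y[x]=\sum_{y\subset x}\sigma\,e^{A[x-y]-A[x]}.
$$

The sum runs over all pairs of hops in the path, one of each atom, with the same direction $\sigma$ and with times in $I$.

We use the Mecke formula [23]. It states that the expected sum over $n$ distinct points of a Poisson process equals an integral over $n$ added points, each weighted by its rate. Since a move changes $X$ by $2\sigma$,

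$$
\langle XY\rangle_T=J^2\sum_\sigma\sigma\int_I\langle X+2\sigma\rangle_T=4J^2|I|.\tag{B5}
$$

In $Y^2$, the two moves $y,z$ share a set $\gamma$ of zero, one or two hops. By the Mecke formula, each case contributes an integral over the distinct hop times of

$$
J^{4-|\gamma|}\,\sigma\sigma'\,Z^{-1}\mathbb E\,e^{A[x_0+y]+A[x_0+z]-A[x_0+y+z]}=J^{4-|\gamma|}\,\sigma\sigma'\,Z^{-1}\mathbb E\,e^{A[x_0]-D}.\tag{B6}
$$

Here $x_0=x-\gamma$ is the free path with the *reversed* hops of $\gamma$ added, and $D$ is evaluated at $x_0$. The three cases are as follows.

(i) *Both hops are shared.* Then $\sigma=\sigma'$. Equations (B2) and (B3) bound the contribution by $2J^2|I|e^B[1+o(1)]$.

(ii) *One hop is shared.* Again $\sigma=\sigma'$. There are two directions and two choices of the shared atom, and the remaining time ranges over an interval of length at most $2\tau$. The contribution is at most $8J^3\tau|I|e^B[1+o(1)]$.

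(iii) *No hop is shared.* Now $x_0=x$, and the integrand is $J^4\sigma\sigma'\langle e^{-D}\rangle_T$. If $|D|\le b$, the sum over the four signs is at most $J^4(2e^b-2e^{-b})=4J^4\sinh b$. By Eq. (B3), the contribution is at most

$$
8J^4\tau|I|\left(4\tau\sinh B+\int_{-\infty}^\infty\sinh[4Q(t)]\,dt\right).
$$

Finally, $\langle X^2\rangle_T\ge\langle XY\rangle_T^2/\langle Y^2\rangle_T$. Equations (B1) and (B5) give

$$
m_b\le\frac1{8J^4\tau}\limsup_{T\to\infty}\frac{\langle Y^2\rangle_T}{|I|}.
$$

Inserting the three contributions yields Eq. (12).

### 4. The three-site coupling

For the model of Ref. [1], $K(n,t)=\omega_0^2g^2\Phi(n)e^{-\omega_0t}$. The function $\Phi$ equals $1+2\kappa^2$, $2\kappa$ and $\kappa^2$ for $|n|=0,1,2$, and vanishes otherwise. For $0\le\kappa\le1/3$ its largest step is $\Phi(0)-\Phi(1)$. Hence $|K(n+1,t)-K(n,t)|\le Q''(t)/2$.

Equation (B4) now bounds the *first* difference of the action: $|A[x+y]-A[x]|\le B/2$ for every path. We apply this to $A[x_0+z]-A[x_0+y+z]$ in Eq. (B6), and apply Eq. (B2) to $x_0+y$. Each normalized expectation in Eq. (B6) is then at most $e^{B/2}[1+o(1)]$.

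Use this estimate in cases (i) and (ii). In case (iii), use it for $|t_1-t_1'|\le2\tau+t_0$ and discard the negative terms there. The result is

$$
m_b\le e^{B/2}\left(\frac1J+\frac1{4J^2\tau}+2\tau+t_0\right)+\int_{|t|>t_0}\sinh[4Q(t)]\,dt .
$$

Choose $\tau=1/\Gamma$ and $t_0=\omega_0^{-1}\ln(1+8\tilde g^2)$. Then $B/2=4\tilde g^2+1$ and $4Q(t_0)\le1$. The last integral is at most $2\sinh(1)/\omega_0<3/\omega_0$, which proves Eq. (13).

## Appendix C: Lower bound on the mass

We use the trial state $e^{i\varphi\chi}\psi$ for $H(\varphi)$, with $\chi(x,u)$ real and linear in $u$. At order $\varphi^2$, the variational principle gives

$$
\frac4{m_b}\le\frac{\langle|\nabla_u\chi|^2\rangle}M+2J\sum_{a,x}\int du\,\psi(x)\psi(x+e_a)\,D_a^2,\tag{C1}
$$

where $D_a=1-\chi(x+e_a,u)+\chi(x,u)$. The choice $\chi=0$ shows that $m_b\ge1/J$.

For the limit in Eq. (15), we let the distortion carry the momentum:

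$$
\chi=\sum_{a,l}h(l-x_a)u_l,\qquad h=\frac{2M}{m_d}\nabla w .
$$

Since $m_d=4M\|\nabla w\|^2$, the first term of Eq. (C1) is at most $4\|h\|^2/M=4/m_d$. It remains to show that the second term is $o(1/m_d)$.

We have $D_a=1-\sum_lq(l-x_a)u_l$, with $q_k=2s_k^2f_k/(\omega_k^2m_d)$. The overlap of $q$ with the distortion of an atom $n$ sites away is

$$
\sum_lq(l)w(l-n)=\frac12-\theta(n),\qquad\theta(n)=\frac2{m_d}\int_k\frac{s_k^2|f_k|^2(1-\cos kn)}{M\omega_k^4}.
$$

Equation (7) and $R(n)\le n^2R(1)$ give $0\le\theta(n)\le n^2R(1)/(\bar\omega^2m_d)$.

By $2\psi(x)\psi(x+e_a)\le\psi(x)^2+\psi(x+e_a)^2$, it suffices to average $D_a^2$ with weight $\psi(x')^2$, for $x'=x$ and for $x'=x+e_a$. In terms of the operators $\beta_k$ belonging to $x'$,

$$
D_a=\theta(x_a-x_1')+\theta(x_a-x_2')-(\alpha+\alpha^\dagger),
$$

where $\alpha=\sum_k\alpha_k\beta_k$ and $|\alpha_k|^2=|q_k|^2/(2ML\omega_k)$.

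The arguments of $\theta$ are at most $|x_1'-x_2'|+1$ in magnitude. By Eq. (10), these terms have mean square $O(m_d^{-2})$.

For the fluctuating part, Cauchy-Schwarz gives

$$
\langle(\alpha+\alpha^\dagger)^2\rangle\le4\langle H_d\rangle\sum_k\frac{|\alpha_k|^2}{\omega_k}+2\sum_k|\alpha_k|^2 .
$$

Here $\langle H_d\rangle\le4J+v$ by Eq. (9). The two sums obey

$$
\sum_k|\alpha_k|^2\le\frac{2Q(0)}{\bar\omega^2m_d^2},\qquad\sum_k\frac{|\alpha_k|^2}{\omega_k}=\frac1{2m_d}\int_kp_k\frac{s_k^2}{\omega_k^2},
$$

where $p_k=4s_k^2|f_k|^2/(M\omega_k^4m_d)$ is a normalized weight.

Fix $k_0>0$. The modes with $|k|>k_0$ carry weight $O(1/m_d)\to0$, and their ratio $s_k^2/\omega_k^2$ is bounded by Eq. (7). For $|k|\le k_0$ the ratio is at most $\sup_{0<|k|\le k_0}s_k^2/\varepsilon_k^2$, which tends to zero with $k_0$ because of the Coulomb logarithm. Thus $\int_kp_ks_k^2/\omega_k^2\to0$ as $\nu\to0$.

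All contributions to the second term of Eq. (C1) are therefore $o(1/m_d)$. This proves $\liminf m_b/m_d\ge1$.

## References

[1] K. Jachymski and A. Negretti, arXiv:2005.08635.

[2] U. Bissbort *et al.*, Phys. Rev. Lett. **111**, 080501 (2013).

[3] J. P. Hague and C. MacCormick, Phys. Rev. Lett. **109**, 223001 (2012).

[4] J. P. Mendonça and K. Jachymski, arXiv:2208.11473.

[5] F. Marijanovic *et al.*, arXiv:2610.18970.

[6] B. K. Chakraverty, J. Ranninger, and D. Feinberg, Phys. Rev. Lett. **81**, 433 (1998).

[7] J. Bonča, T. Katrašnik, and S. A. Trugman, Phys. Rev. Lett. **84**, 3153 (2000).

[8] J. Sous, arXiv:2605.16625.

[9] A. S. Alexandrov and P. E. Kornilovitch, Phys. Rev. Lett. **82**, 807 (1999).

[10] J. Bonča and S. A. Trugman, Phys. Rev. B **64**, 094507 (2001).

[11] J. P. Hague, P. E. Kornilovitch, J. H. Samson, and A. S. Alexandrov, Phys. Rev. Lett. **98**, 037002 (2007).

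[12] D. J. J. Marchand and M. Berciu, Phys. Rev. B **88**, 060301(R) (2013); K. Kovač and J. Bonča, Phys. Rev. B **109**, 064304 (2024).

[13] J. Sous, M. Chakraborty, R. V. Krems, and M. Berciu, Phys. Rev. Lett. **121**, 247001 (2018); C. Zhang *et al.*, Phys. Rev. X **13**, 011010 (2023).

[14] C. P. J. Adolphs and M. Berciu, arXiv:1406.3072; Z. Han, S. A. Kivelson, and P. A. Volkov, Phys. Rev. Lett. **132**, 226001 (2024).

[15] H. Spohn, Ann. Phys. (N.Y.) **175**, 278 (1987).

[16] K. Myśliwy and R. Seiringer, arXiv:2106.09328.

[17] S. Polzer, arXiv:2612.31571.

[18] G. Morigi and S. Fishman, Phys. Rev. Lett. **93**, 170602 (2004).

[19] W. Kohn, Phys. Rev. **133**, A171 (1964).

[20] I. G. Lang and Yu. A. Firsov, Sov. Phys. JETP **16**, 1301 (1963).

[21] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[22] R. P. Feynman, Phys. Rev. **97**, 660 (1955); P. E. Kornilovitch, Phys. Rev. Lett. **81**, 5382 (1998).

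[23] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.
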